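\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ones}{\mathbf{f}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{Exact sampling for the FIFO multi-server queue with renewal input:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanchet, Pei and Sigman (2015: Exact sampling for some multi-dimensional
queueing models with renewal input) showed that the stationary distribution of
a stable \textit{first-in-first-out} (FIFO) $GI/GI/c$ queue can be sampled
exactly in finite expected time. We give a short, self-contained proof by means
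of a different algorithm. We bound the queue by one single-server queue, cut the
input into cycles with the associated random walk, and generate the elapsed part
of the current cycle by mixing ordinary and size-biased customers. No all-time
maximum is simulated, no exponential tilting is used, and service times are never
reordered. The hypotheses also become weaker: service times need only a finite
second moment, interarrival times need only a finite mean, and the system need
never empty.
\end{abstract}

\section{Introduction}

An \textit{exact simulation} algorithm returns, after a random number of steps, a
sample whose law is precisely the stationary distribution of a given process. The
best known method is \textit{coupling from the past} (CFP), due to Propp and
Wilson \cite{PW}. For queues it is usually applied in its \textit{dominated} form
(Kendall \cite{Kendall}), in which a stationary upper bound is simulated in
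reverse time. This paper concerns the FIFO $GI/GI/c$ queue, with generic service
time $S$ and interarrival time $T$, under the stability condition
$\rho=E(S)/E(T)<c$.

For Poisson arrivals, Sigman treated $\rho<1$ in \cite{S1} and $\rho<c$ in
\cite{S2}, the latter by a regenerative method with infinite expected running
time. Connor and Kendall \cite{CK} achieved finite expected time for $\rho<c$.
Renewal arrivals were handled by Blanchet, Dong and Pei \cite{BDP}, whose upper
bound is a vacation system, and by Blanchet, Pei and Sigman \cite{BPS}, whose
upper bound is the random assignment (RA) system. The main result of \cite{BPS}
(Propositions 4.1 and 4.2 there) is that exact sampling is possible in finite
expected time if $E(S^{2+\epsilon})<\infty$ for some $\epsilon>0$ and, in
addition, either $P(T>S)>0$ or $E(T^{2+\epsilon})<\infty$. Both papers couple two
$c$-server systems by reassigning service times. Both then simulate random walks
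jointly with their infinite-horizon maxima, using the algorithm of Blanchet and
Wallwater \cite{BW}, which combines milestone events, truncated exponential
tilting and estimates for large jumps.

Here we reach the same conclusion assuming only $E(S^2)<\infty$
(Proposition~\ref{p:main}), and the only tool we quote is Wald's identity. We
return to the regenerative viewpoint of Asmussen, Glynn and Thorisson \cite{AGT}
(see also \cite{HR}): a stationary state is obtained by running the elapsed part
of a cycle from the state at the start of that cycle. The general-purpose methods
for sampling this elapsed part have infinite expected running time; see
\cite[Section 2.3]{LDL}. Two observations remove the obstacle. First, the cycles
can be defined by a single one-dimensional random walk (Lemma~\ref{l:bound}).
Second, for such cycles a linear function of the walk serves as an
acceptance/rejection envelope (Lemma~\ref{l:partial}). Our algorithm replaces
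those of \cite{BPS}, so the RA system does not appear, and we do not treat the
Fork-Join application given there.

Several ingredients have earlier sources. The single-server bound is related to
the blockwise upper bound queue of Baccelli and Foss \cite{BF}, and it uses the
averaging argument of Graham's list-scheduling bound \cite{Graham}. Truncation of
the interarrival times is taken from \cite{BPS}. Forcing coalescence by a run of
favorable customers is classical \cite{KW,Borovkov}. The state at the start of a
cycle is sampled by CFP in the form used by Murdoch and Green \cite{MG} and
Wilson \cite{Wilson}. The envelope is a Doob $h$-transform, in the spirit of
size-biased branching processes \cite{LPP} and of state-dependent importance
sampling \cite{BG}.

\section{The FIFO $GI/GI/c$ model}\label{s:model}

There are $c\ge2$ servers. The service times $\{S_n:n\ge0\}$ and interarrival
times $\{T_n:n\ge0\}$ are independent iid sequences of nonnegative random
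variables, with laws $G$ and $A$ and with finite positive means. We assume
throughout that $\rho<c$. We call the pair $(S_n,T_n)$ \textit{customer} $n$. Its
law is $H=G\times A$, and its arrival time is $t_n=T_0+\cdots+T_{n-1}$. The
Kiefer-Wolfowitz workload vector \cite{KW} takes values in
$\{\bw:0\le w(1)\le\cdots\le w(c)\}$ and obeys
\begin{equation}\label{e:KW}
\bW_{n+1}=\mathcal{R}(\bW_n+S_n\be-T_n\ones)^+,\qquad n\ge0.
\end{equation}
Here $\be=(1,0,\ldots,0)$, $\ones=(1,\ldots,1)$, and $\mathcal{R}$ sorts the
coordinates increasingly. The delay of customer $n$ is $W_n(1)$. We want to
sample from the limiting distribution $\pi$ of $\bW_n$. Its existence is
classical and will also follow from our proof.

Vectors are compared coordinate-wise. Sorting preserves this order, so the right
side of (\ref{e:KW}) is nondecreasing in $\bW_n$ and $S_n$ and nonincreasing in
$T_n$. For a finite string $\sigma$ of customers, let $F_\sigma(\bw)$ be the
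state reached from $\bw$ by feeding $\sigma$ into (\ref{e:KW}).

Running time is the number of operations of the following kinds: arithmetic or
comparison of real numbers, drawing a uniform variable, drawing $T$, evaluating
$P(S>y)$, and drawing $S$ given $S>y$ (an ordinary draw when $y<0$). The same
access to $G$ is assumed in \cite{BW}, on which \cite{BDP} and \cite{BPS} rely.
As in those papers, a few constants depending on $A$, $G$ and $c$ are fixed in
advance; see Remark~\ref{r:constants}.

\section{A single-server upper bound and its cycles}

For $b>0$ define
\[
g(s)=\max\{s/c,\ s-b\},\qquad \Delta(s,t)=g(s)-\min\{t,b\},\qquad
\delta=-E(\Delta(S,T)).
\]
By dominated convergence, $\delta\to E(T)-E(S)/c>0$ as $b\to\infty$. Fix $b$ so
large that $\delta>0$. Since $s/c\le g(s)\le s$,
\begin{equation}\label{e:basic}
-b\le\Delta(s,t)\le s,\qquad \delta<b,\qquad \delta\le E(T)-E(S)/c .
\end{equation}
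Write $\Delta_n=\Delta(S_n,T_n)$. For $\by\in\mathbb{R}^c$, with coordinate
average $\mathrm{av}(\by)$, let
\[
\Phi(\by)=\max\Big\{\max_i y(i),\ b+\mathrm{av}(\by)\Big\},\qquad
\Psi(\by)=(\Phi(\by)-cb)^+ .
\]
The first lemma says that $\Psi(\bW_n)$ is dominated by the delay in a stable
single-server queue.

\begin{lemm}\label{l:bound}
On every sample path, $\Psi(\bW_{n+1})\le(\Psi(\bW_n)+\Delta_n)^+$.
\end{lemm}

\begin{proof}
Let $\by=\bW_n+S_n\be-T_n\ones$. Adding $S_n\be$ raises the average by
$S_n/c\le g(S_n)$. It changes only the smallest coordinate, which becomes at most
\[
\mathrm{av}(\bW_n)+S_n\le\Phi(\bW_n)-b+S_n\le\Phi(\bW_n)+g(S_n).
\]
Subtracting $T_n\ones$ lowers $\Phi$ by $T_n$. Hence
$\Phi(\by)\le\Phi(\bW_n)+\Delta_n$.

Sorting does not affect $\Phi$, so it remains to show that
$\Phi(\by^+)\le\max\{cb,\Phi(\by)\}$. This is trivial if $\by^+=\by$. Otherwise
$\by^+$ has a zero coordinate. If $r$ is its largest coordinate, then
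\[
b+\mathrm{av}(\by^+)\le\frac1c\,cb+\Big(1-\frac1c\Big)r\le\max\{cb,r\}.
\]
Thus $\Phi(\by^+)\le\max\{cb,r\}$, and $r\le\max\{0,\Phi(\by)\}$.
\end{proof}

Next put $k=\lceil cb/\delta\rceil$, $m=k+c$ and $a=mb$, and let
\[
R_n=a+\Delta_0+\cdots+\Delta_{n-1},\qquad L=\min\{n\ge0:R_n\le0\}.
\]
A \textit{cycle} is a string distributed as customers $0,\ldots,L-1$. It depends
on the input only, and not on the state of the queue. Since $\Delta_n\ge-b$, we
always have $L\ge m$.

\begin{lemm}\label{l:moments}
We have $E(L)<\infty$. If $E(S^2)<\infty$, then also
$E\big(\sum_{n<L}R_n\big)<\infty$.
\end{lemm}

\begin{proof}
Let $L_j=\min\{L,j\}$. The increment $\Delta_n$ is independent of
$(R_n,I(L>n))$. Summing the increments of $R_n$, and then those of $R_n^2$, gives
\begin{align*}
-b&\le E(R_{L_j})=a-\delta E(L_j),\\
0&\le E(R_{L_j}^2)=a^2-2\delta E\Big(\sum_{n<L_j}R_n\Big)+E(\Delta_0^2)E(L_j),
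\end{align*}
the second line when $E(S^2)<\infty$. Now let $j\to\infty$.
\end{proof}

Let $K$ be the set of states with $\Psi(\bw)=0$. It contains $\zero$, and each of
its elements lies between $\zero$ and $cb\ones$. Call a cycle $\sigma$
\textit{coalescing} if $F_\sigma(\zero)=F_\sigma(cb\ones)$. By monotonicity,
$F_\sigma$ is then constant on $K$.

\begin{lemm}\label{l:cycle}
Let $\sigma$ be a cycle.
\begin{enumerate}
\item[(i)] $\Psi(F_\sigma(\bw))\le(\Psi(\bw)-a)^+$ for every state $\bw$. In
particular, $F_\sigma$ maps $K$ into $K$.
\item[(ii)] The probability $p$ that $\sigma$ is coalescing is positive.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Let $\bW_0=\bw$ and $d=(\Psi(\bw)-a)^+$. Since $R_n>0$ for $n<L$,
Lemma~\ref{l:bound} and induction give $\Psi(\bW_n)\le d+R_n$ for $n<L$. One more
step gives $\Psi(\bW_L)\le(d+R_L)^+\le d$.

(ii) With positive probability, $S_n\le E(S)$ and $T_n\ge E(T)$ for all $n<m$.
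Since $L\ge m$, it suffices to show that on this event $\bW_m$ is the same for
all $\bW_0\le cb\ones$.

Put $u=E(S)/c$, so that $S_n\le cu$ and $T_n\ge u+\delta$ for $n<m$, by
(\ref{e:basic}). The vector $\bv=(0,u,\ldots,(c-1)u)$ satisfies
$\mathcal{R}(\bv+cu\be)=\bv+u\ones$. By monotonicity, for $n<m$ and $x\ge0$,
\[
\bW_n\le\bv+x\ones\quad\Longrightarrow\quad\bW_{n+1}\le\bv+(x-\delta)^+\ones .
\]
Starting from $x=cb\le k\delta$, we get $\bW_n\le\bv$, and so $W_n(1)=0$, for
$k\le n\le m$. Each of the customers $k,\ldots,m-1$ is therefore added to a zero
coordinate. Hence the positive coordinates of $\bW_m$ are the positive numbers
among
\[
W_k(i)-(t_m-t_k)\quad(1\le i\le c)\qquad\text{and}\qquad
S_n-(t_m-t_n)\quad(k\le n<m).
\]
The first group contributes none, because $W_k(i)\le cu\le t_m-t_k$. The second
group does not depend on $\bW_0$.
\end{proof}

\section{Simulating exactly from the stationary distribution}

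A customer arriving in stationarity finds a cycle in progress. We first sample
the elapsed part of that cycle, and then the state in which it began.

\subsection{Algorithm for simulating a partial cycle}\label{s:partial}

For a string of customers $(z_0,\ldots,z_{n-1})$, write
$x_j=a+\sum_{i<j}\Delta(z_i)$. Let $\Lambda$ be the measure on finite strings
whose restriction to strings of length $n\ge0$ is
\[
I(x_0>0,\ldots,x_n>0)\,H(dz_0)\cdots H(dz_{n-1}).
\]
This restriction is the law of the first $n$ customers on the event $\{L>n\}$,
so $\Lambda$ has total mass $E(L)$. A \textit{partial cycle} is a random string
with law $\Lambda/E(L)$.

By (\ref{e:basic}), the size-biased law
\[
\hat H(dz)=\frac{\Delta(z)+b}{b-\delta}\,H(dz)
\]
is a probability distribution. Section~\ref{a:biased} samples from it in finite
expected time when $E(S^2)<\infty$.

\medskip\noindent\textbf{Algorithm PC.}
\begin{enumerate}
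\item Start with the empty string and set $x=a$.
\item Do exactly one of the following:
\begin{itemize}
\item with probability $\delta/(x+b)$, output the current string and stop;
\item with probability $x/(x+b)$, draw $z$ from $H$;
\item with probability $(b-\delta)/(x+b)$, draw $z$ from $\hat H$.
\end{itemize}
\item Append $z$ to the string and replace $x$ by $x+\Delta(z)$. If $x>0$, go to
Step 2. Otherwise discard the string and go to Step 1.
\end{enumerate}

\begin{lemm}\label{l:partial}
If $E(S^2)<\infty$, then Algorithm PC outputs a partial cycle, and the number of
visits to Step 2 has finite mean.
\end{lemm}

\begin{proof}
Each visit to Step 1 begins an independent \textit{attempt}. From height $x$,
Step 2 draws a customer in $dz$ with probability
\[
\frac{x}{x+b}\,H(dz)+\frac{b-\delta}{x+b}\,\hat H(dz)
=\frac{x+\Delta(z)+b}{x+b}\,H(dz).
\]
Along a string these factors are $(x_{j+1}+b)/(x_j+b)$, and they telescope. So an
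attempt reaches Step 2 holding a string in $d\sigma$, of length $n$, with
probability
\begin{equation}\label{e:telescope}
\frac{x_n+b}{a+b}\,\Lambda(d\sigma).
\end{equation}
It then stops with probability $\delta/(x_n+b)$. The output of an attempt thus
has the sub-probability law $\delta\Lambda/(a+b)$. Hence an attempt succeeds with
probability $q=\delta E(L)/(a+b)>0$, and given success it outputs a partial
cycle.

The mean number of visits to Step 2 in one attempt is the total mass of
(\ref{e:telescope}), namely $B=E\big(\sum_{n<L}(R_n+b)\big)/(a+b)$. This is
finite by Lemma~\ref{l:moments}. By Wald's identity, the mean number over all
attempts is $B/q$.
\end{proof}

\subsection{Algorithm for simulating exactly from $\pi$}\label{s:main}

The complete algorithm has three steps.

\begin{enumerate}
\item Draw and store independent cycles $\sigma_1,\sigma_2,\ldots$, stopping at
the first coalescing one, $\sigma_N$.
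\item Compute
$\bZ=F_{\sigma_1}\circ F_{\sigma_2}\circ\cdots\circ F_{\sigma_N}(\zero)$. Thus
$\sigma_N$ is fed to the queue first and $\sigma_1$ last.
\item Independently draw $\sigma^*$ by Algorithm PC, and output
$F_{\sigma^*}(\bZ)$.
\end{enumerate}

Let $\tau$ be the total number of operations. Our main result is the following;
it is proved in Section~\ref{a:proofs}.

\begin{prop}\label{p:main}
If $\rho<c$ and $E(S^2)<\infty$, then the output has distribution $\pi$, and
\[
E(\tau)<\infty .
\]
The sum of the interarrival times in $\sigma_1,\ldots,\sigma_N,\sigma^*$ also has
finite mean.
\end{prop}

\begin{rem}\label{r:constants}
The constants supplied to the algorithm are $b$, $\delta$ and any upper bound
$M$ on $E((S+2b)^2)$. Only $\delta$, a difference of two one-dimensional
integrals, has to be evaluated exactly. The algorithms of \cite{BPS} similarly
use the exact value of a Cram\'er root. We never need to know $p$ or $E(L)$.
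\end{rem}

\section{Queue lengths, infinite servers and continuous time}

The algorithms of \cite{BPS} also produce the number of customers in the system.
For us this costs one more cycle. Let $\bX_n$ consist of $\bW_n$ and the list of
triples $(t_n-t_j,W_j(1),S_j)$ for the customers $j<n$ who are still present at
time $t_n$. This is a Markov chain driven by the same input. It determines the
number in system and the remaining service times.

\begin{prop}\label{p:list}
Under the hypotheses of Proposition~\ref{p:main}, the chain $\bX_n$ started empty
converges in total variation. Its limit is sampled in finite expected time by
starting from the workload $\bZ$ with an empty list, and feeding in an
independent cycle $\sigma_0$ followed by $\sigma^*$.
\end{prop}

This also covers the $GI/GI/\infty$ queue. Choose any $c>\rho$ and use the same
input for both models. Customer $j$ is in the infinite-server system at time
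$t_n$ exactly when $t_n-t_j<S_j$, and is then in the $c$-server system as well.
So the state of the infinite-server system is a function of $\bX_n$.

The passage to continuous time in \cite[Section 5]{BPS} starts from an arbitrary
exact sample from $\pi$, so it applies to our output unchanged.

\appendix
\section{Appendices}

\subsection{Detailed steps for sampling from $\hat H$ in
Section~\ref{s:partial}}\label{a:biased}

Let $\bar G(y)=P(S>y)$ and $E((S+2b)^2)\le M<\infty$. Repeat the following trial
until it accepts.

\begin{enumerate}
\item Draw $U$ uniform on $(0,1)$ and set $Y=b/U-2b$. Then $Y$ has density
$b/(y+2b)^2$ on $(-b,\infty)$.
\item Continue with probability $(Y+2b)^2\bar G(Y)/M$; otherwise reject.
\item Draw $S$ given $S>Y$, and independently draw $T$. Accept $(S,T)$ with
probability $(\Delta(S,T)+b)/(S+b)$.
\end{enumerate}

The two probabilities lie in $[0,1]$, by Markov's inequality and by
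(\ref{e:basic}) respectively. A trial accepts a pair in $(ds,dt)$ with
probability
\[
\Big(\int_{-b}^{s}\frac bM\,dy\Big)\frac{\Delta(s,t)+b}{s+b}\,G(ds)A(dt)
=\frac{b(b-\delta)}{M}\,\hat H(ds,dt).
\]
So the accepted pair has law $\hat H$, and the mean number of trials is
$M/(b(b-\delta))$.

\subsection{Proofs}\label{a:proofs}

\begin{proof}[Proof of Proposition~\ref{p:main}]
\textit{A cycle preserves the law of $\bZ$.} By Lemma~\ref{l:cycle}, $N$ is
geometric with mean $1/p$, and $\bZ\in K$. Let $\bZ'\in K$ be constructed in the
same way from $\sigma_2,\sigma_3,\ldots$. It has the law of $\bZ$ and is
independent of $\sigma_1$. Moreover $\bZ=F_{\sigma_1}(\bZ')$. This holds by
definition if $N>1$, and it holds if $N=1$ because $F_{\sigma_1}$ is then
constant on $K$. Consequently, if the queue starts from $\bW_0=\bZ$ with fresh
input, then $\bW_L$ has the same law as $\bW_0$.

\textit{The output law $\hat\pi$ is stationary.} Start the queue in this way. By
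Lemma~\ref{l:partial}, for every bounded measurable $\phi$,
\[
E(L)\int\phi\,d\hat\pi=E\Big(\sum_{n<L}\phi(\bW_n)\Big).
\]
Apply this to $\phi_1(\bw)=E(\phi(\bW_1)\mid\bW_0=\bw)$. Customer $n$ is
independent of $(\bW_n,I(L>n))$, so
\[
E(L)\int\phi_1\,d\hat\pi=E\Big(\sum_{n<L}\phi(\bW_{n+1})\Big).
\]
The two right sides differ by $E(\phi(\bW_L))-E(\phi(\bW_0))=0$. Hence $\hat\pi$
is stationary for (\ref{e:KW}).

\textit{It equals $\pi$.} Drive two copies of the queue with the same input, one
started from $\hat\pi$ and the other from any state. Cut the input into iid
cycles. By Lemma~\ref{l:cycle}(i), both copies lie in $K$ at the end of all but
finitely many cycles. By Lemma~\ref{l:cycle}(ii), almost surely infinitely many
cycles are coalescing. So the copies eventually agree. Thus the law of $\bW_n$
converges to $\hat\pi$ in total variation from every initial state, and
$\hat\pi=\pi$.

\textit{Running time.} By Wald's identity, $\sigma_1,\ldots,\sigma_N$ contain on
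average $E(L)/p<\infty$ customers. Each is drawn once and used in three
applications of (\ref{e:KW}). Step 3 has finite expected cost by
Lemma~\ref{l:partial} and Section~\ref{a:biased}. Hence $E(\tau)<\infty$.
Finally, every customer used is a fresh draw from $H$ or $\hat H$, and the number
of these draws has finite mean. The interarrival time has finite mean under both
laws, since $E(T(\Delta(S,T)+b))\le E(T)E(S+b)$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:list}]
Since $R_L\le0$, a cycle lasts for a time $t_L\ge a>cb$. If $\bW_0\in K$, then
everyone present at its start has left by time $W_0(c)\le cb$. In that case
$\bX_L=\Theta(\bW_0,\sigma)$ is a function of $\bW_0$ and the cycle $\sigma$
alone.

Take $\bX_0=\Theta(\bZ,\sigma_0)$. Its workload component $F_{\sigma_0}(\bZ)$ has
the law of $\bZ$, so $\bX_L$ has the law of $\bX_0$. The stationarity computation
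above now applies with $\bX$ in place of $\bW$. So does the convergence argument:
once two copies have the same workload vector in $K$ at the end of a cycle, they
agree entirely from the end of the next cycle on. The list is needed only at the
final time, and it is found in one pass through the customers of $\sigma_0$ and
$\sigma^*$. The expected cost therefore remains finite.
\end{proof}

\end{document}
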